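\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{introthm}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\uM}{\underline{\mathscr{M}}}
\newcommand{\ua}{\underline{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
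\newcommand{\LT}{\mathrm{LT}}
\newcommand{\RF}{\mathbf{RF}}
\newcommand{\MFsp}{\mathbf{MFsp}}
\newcommand{\Reg}{\mathrm{Reg}^{\leqslant 1}}
\newcommand{\Lin}{n\text{-}\mathrm{Lin}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short construction of K-groups of reciprocity functors]{A Short Construction of the K-Groups of Reciprocity Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of F.~Ivorra and K.~R\"ulling that multilinear maps of reciprocity functors are representable. The representing object is cut out of a product of targets of such maps by a condition on the values of sections at points. The proof needs no tensor product, no quotient, no sheafification and no descent for the modulus condition. Its one arithmetic input is weak approximation. As a complement we recover the original description by generators and relations.
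\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
Fix a perfect field $F$. Following a suggestion of B.~Kahn, F.~Ivorra and K.~R\"ulling introduced in \cite{IR} the category $\RF$ of reciprocity functors over $F$. Its objects are sheaves with transfers on fields and regular curves whose sections have a modulus in the sense of M.~Rosenlicht and J.-P.~Serre \cite{Rosenlicht,Serre}. The main theorem of \cite{IR} states that any reciprocity functors $\sM_1,\ldots,\sM_n$ admit a universal multilinear map. Its target $\T(\sM_1,\ldots,\sM_n)$ is called their K-group, and is an analogue of the group attached to semi-Abelian varieties by M.~Somekawa \cite{Somekawa}. The purpose of this note is to give a simpler proof of that theorem.

These K-groups were studied further in \cite{RY,Gazaki}, on the basis of the construction in \cite{IR}. K.~R\"ulling, R.~Sugiyama and T.~Yamazaki \cite{RSY} recover their values on fields from a tensor product of modulus presheaves with transfers, and they prove a representability theorem for another class of multilinear maps, defined on all smooth schemes. See \cite{HS} for recent computations in that setting. All these constructions start from a tensor product and impose relations. We know of no earlier proof of the theorem which avoids this.

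\section*{\itshape{Detailed description of this work}}
The proof in \cite{IR} rests on three preparations.
\begin{itemize}
\item A tensor product $\sM_1\otimes\cdots\otimes\sM_n$ is defined and equipped with transfers, through computations with multiplicities \cite[\S4.1]{IR}. Dividing by reciprocity relations gives a presheaf $\LT(\sM_1,\ldots,\sM_n)$.
\item A functor $\Sigma$ makes restriction to open subsets injective and restores the sheaf property. It is an infinite sequence of quotients followed by V.~Voevodsky's sheafification with transfers \cite[\S1.3, \S3.1]{IR}.
\item Since sheafification creates new sections, the modulus condition has to be shown to be local for the Nisnevich topology \cite[\S1.4]{IR}.
\end{itemize}

Our proof uses none of the three. We take a sufficiently large family of multilinear maps $\Phi_\lambda$ with targets $\sN_\lambda\in\RF$, and regard it as a single map $\Phi$ to $\sN=\prod_\lambda\sN_\lambda$. This product is in general not a reciprocity functor. Inside it we keep the sections \emph{whose value at every field-valued point is a sum of traces of values of $\Phi$}. They form a sheaf, because points lift along Nisnevich coverings. Such a section also has a modulus. Indeed each of its components already has one, so only a bound independent of $\lambda$ is needed, and this bound is read off from the value at the generic point.

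The complete proof is in \S\ref{sec-RF} and \S\ref{sec-K}. From \cite{IR} it takes only the setting, namely the category of correspondences and the definitions. The facts on local symbols that it needs are proved in \S\ref{subsec-symbols}.

\section*{\itshape{Main results}}
We allow coefficients in any commutative ring $R$. Write $\Lin(\sM_1,\ldots,\sM_n;\sN)$ for the module of $n$-linear maps of reciprocity functors (Definition \ref{defn-lin}).

\begin{introthm}[see Theorem \ref{thm-main}]
For all $\sM_1,\ldots,\sM_n\in\RF$, the functor $\sN\mapsto\Lin(\sM_1,\ldots,\sM_n;\sN)$ on $\RF$ is represented by a reciprocity functor $\T(\sM_1,\ldots,\sM_n)$, which depends functorially on the $\sM_i$.
\end{introthm}

The proof gives generators for the K-group over a field, but no relations. In \cite[Theorem 4.2.4]{IR} the theorem is stated for the particular model $\Sigma(\LT(\sM_1,\ldots,\sM_n))$. We deduce that form of it in \S\ref{sec-comp}, on which the theorem above does not depend. The local nature of the modulus condition is used only there, and we give it a direct proof.

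\begin{introthm}[see Theorem \ref{thm-comp} and Corollary \ref{cor-comp}]
Locally for the Nisnevich topology, every section of $\T(\sM_1,\ldots,\sM_n)$ is a sum of traces of values of the universal map. Moreover there is a canonical isomorphism
\[\T(\sM_1,\ldots,\sM_n)\cong\Sigma(\LT(\sM_1,\ldots,\sM_n)).\]
\end{introthm}

\section*{\itshape{Acknowledgment}}
The statements above are due to Ivorra and R\"ulling. Finding a universal object inside a product over a solution set is P.~Freyd's method \cite{Freyd}; see \cite[V.6, V.7]{MacLane}, where it is applied to tensor products of modules. What we add is the pointwise definition of the subobject and the proof that it is a reciprocity functor (\S\ref{subsec-span}). The arguments of \S\ref{subsec-symbols} are those of \cite[III, \S1]{Serre}, whose use in this context goes back to Kahn and to \cite{IR}. In \S\ref{sec-comp}, the idea of taking the norm of an approximating function comes from \cite[\S1.4]{IR}, and the argument with henselian rings from Voevodsky \cite[\S3.1]{Voevodsky}.

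\section*{\itshape{Conventions and notations}}
\begin{enumerate}
\item We put $S=\Spec F$. The spectra of finitely generated extensions of $F$ are called \emph{$S$-points}. The objects of $\Reg$ are the regular $S$-schemes of dimension at most $1$ that are separated and of finite type over an $S$-point; its morphisms are all $S$-morphisms. This category is essentially small.
\item We write $C\in(\sC/S)$ if $C$ is a regular connected curve, projective over an $S$-point. It has generic point $\eta_C$ and function field $\kappa(C)$, and $x_C=\Spec H^0(C,\sO_C)$. Open subsets of $C$ are assumed non-empty. The letters $P,Q$ denote closed points, $v_P$ is the normalized valuation, and $U_P^{(r)}=\{f\in\kappa(C)^\times\mid v_P(f-1)\geqslant r\}$ for $r\geqslant1$. For an effective divisor $\fm=\sum m_PP$ with support $|\fm|$, we write $f\equiv1\bmod\fm$ if $f\in U_P^{(m_P)}$ for all $P\in|\fm|$.
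\item A finite morphism $D\to C$ of such curves is flat and induces a finite morphism $x_D\to x_C$. We write $Q|P$ if $Q$ lies over $P$, and $e(Q/P)$ for the ramification index.
\item \emph{Weak approximation} says that $\kappa(C)^\times$ is dense in the product of the multiplicative groups of its completions at finitely many closed points. So for $f\in\kappa(C)^\times$ and $P\in|\fm|$ there is $f_P\in\kappa(C)^\times$ with
\begin{equation}\label{eq-approx}
f_P/f\in U_P^{(m_P)},\qquad f_P\in U_Q^{(m_Q)}\quad\text{for all }Q\in|\fm|\setminus\{P\}.\tag{$\ast$}
\end{equation}
\end{enumerate}

\section{Reciprocity functors}\label{sec-RF}

\subsection{Transfers and the modulus condition}

\subsubsection{}
For $X,Y\in\Reg$, an \emph{elementary correspondence} from $X$ to $Y$ is an integral closed subscheme $V\subset X\times_SY$ which is finite and surjective over a component of $X$. These form a basis of the $R$-module $\Cor(X,Y)$. The composite $[W]\circ[V]\in\Cor(X,Z)$ is the pushforward of the fundamental cycle of $V\times_YW$. A \emph{presheaf with transfers} $\sN$ is a contravariant $R$-linear functor from the resulting category to $R$-modules \cite[\S1.1, \S1.2]{IR}.

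We write $\gamma^*$ for the action of a correspondence $\gamma$. The graph of a morphism $g\colon X'\to X$ gives the pullback $g^*a=a|_{X'}$. The transposed graph of a finite flat morphism $\pi\colon Y\to X$ gives the trace $\pi_*=\Tr_{Y/X}$. The definition of composition, applied to graphs and their transposes, gives the following rules.
\begin{enumerate}
\item[(T1)] An elementary correspondence $V$ from $X$ to $Y$ acts as $q_*p^*$, where $q$ and $p$ are the projections from the normalization of $V$ to $X$ and $Y$.
\item[(T2)] Traces are transitive, and $\pi_*\pi^*=\deg\pi$ if $X$ is connected.
\item[(T3)] Traces commute with \'etale base change and with passage to the generic fibre.
\item[(T4)] If $\pi\colon Y\to X$ is a finite flat morphism of curves and $P\in X$, then $(\pi_*b)|_P=\sum_{Q|P}e(Q/P)\Tr_{Q/P}(b|_Q)$.
\end{enumerate}

\begin{definition}
Let $\sN$ be a presheaf with transfers, $U$ an open subset of $C\in(\sC/S)$, and $a\in\sN(U)$. For $P\in U$ and $f\in\kappa(C)^\times$ put
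\[\langle a,f\rangle_P:=v_P(f)\Tr_{P/x_C}(a|_P)\in\sN(x_C).\]
A \emph{modulus} for $a$ is an effective divisor $\fm$ with support $C\setminus U$ such that $\sum_{P\in U}\langle a,f\rangle_P=0$ whenever $f\equiv1\bmod\fm$.
\end{definition}

\begin{definition}[{\cite[\S1.3, \S1.5]{IR}}]
A presheaf with transfers $\sM$ is a \emph{reciprocity functor} if it has the following properties.
\begin{enumerate}
\item[(Nis)] It is a Nisnevich sheaf on $\Reg$.
\item[(Inj)] Restriction from a connected scheme to a non-empty open subset is injective.
\item[(FP)] $\varinjlim_{U\subset C}\sM(U)\to\sM(\eta_C)$ is bijective for every $C\in(\sC/S)$.
\item[(MC)] Every section over an open subset of a curve $C\in(\sC/S)$ has a modulus.
\end{enumerate}
The full subcategory of these presheaves is $\RF$.
\end{definition}

Together, (Inj) and the injectivity in (FP) say that $\sM(X)\to\sM(\eta)$ is injective for every connected $X$ with generic point $\eta$. We call this \emph{generic injectivity}. It passes to products and to subpresheaves.

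\subsection{Local symbols}\label{subsec-symbols}
In this subsection $\sN$ is a presheaf with transfers and $U$ is an open subset of $C\in(\sC/S)$.

\begin{definition}
A \emph{symbol} for $a\in\sN(U)$ is a family of homomorphisms $(a,-)_P\colon\kappa(C)^\times\to\sN(x_C)$, for $P\in C$, such that
\begin{enumerate}
\item[(S1)] each $(a,-)_P$ vanishes on some $U_P^{(r)}$;
\item[(S2)] $(a,-)_P=\langle a,-\rangle_P$ for all but finitely many $P\in U$;
\item[(S3)] $\sum_{P\in C}(a,f)_P=0$ for all $f\in\kappa(C)^\times$.
\end{enumerate}
This notion does not change when $U$ is shrunk.
\end{definition}

\begin{lemma}[{cf.\ \cite[III, \S1, Prop.~1]{Serre}}]\label{lem-symbol}
Let $a\in\sN(U)$.
\begin{enumerate}
\item There is at most one symbol for $a$.
\item An effective divisor $\fm$ with support $C\setminus U$ is a modulus for $a$ if and only if $a$ has a symbol with $(a,-)_P=\langle a,-\rangle_P$ for all $P\in U$ and $(a,U_P^{(m_P)})_P=0$ for all $P\notin U$.
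\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\delta_P)_P$ be the difference of two symbols. By (S1) and (S2) there is an effective divisor $\fm$ such that $\delta_P=0$ for $P\notin|\fm|$ and $\delta_P(U_P^{(m_P)})=0$ for $P\in|\fm|$. For $P\in|\fm|$ and $f_P$ as in \eqref{eq-approx}, we get $\delta_P(f)=\sum_Q\delta_Q(f_P)=0$ by (S3).

(2) The condition is sufficient by (S3). Conversely, let $\fm$ be a modulus. Put $(a,f)_P=\langle a,f\rangle_P$ for $P\in U$, and
\[(a,f)_P=-\sum_{Q\in U}\langle a,f_P\rangle_Q\qquad\text{for }P\in|\fm|,\]
with $f_P$ as in \eqref{eq-approx}. Since $f_P$ is unique up to a factor $\equiv1\bmod\fm$, this is a well-defined homomorphism in $f$. It vanishes on $U_P^{(m_P)}$, where one can take $f_P=1$. Finally (S3) holds because $f/\prod_{P\in|\fm|}f_P\equiv1\bmod\fm$.
\end{proof}

\begin{lemma}\label{lem-funct}
\begin{enumerate}
\item The sections having a symbol form a submodule of $\sN(U)$, on which the symbol is $R$-linear. If $a$ has a symbol and $u\colon\sN\to\sN'$ is a morphism of presheaves with transfers, then $u(a)$ has the symbol $(u(a),f)_P=u((a,f)_P)$.
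\item If $\pi\colon D\to C$ is a finite morphism in $(\sC/S)$ and $b\in\sN(\pi^{-1}U)$ has a symbol, then $\pi_*b$ has the symbol
\[(\pi_*b,f)_P=\sum_{Q|P}\Tr_{x_D/x_C}(b,f)_Q.\]
If $b$ has a modulus, then so has $\pi_*b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By uniqueness it is enough to check (S1)--(S3) for the proposed families. For (1) this is clear. In (2), the properties (S1) and (S3) are inherited from $b$, since $U_P^{(r)}\subset U_Q^{(r)}$. From (T4) and $v_Q(f)=e(Q/P)v_P(f)$ we get
\[\langle\pi_*b,f\rangle_P=\sum_{Q|P}\Tr_{x_D/x_C}\langle b,f\rangle_Q\qquad\text{for all }P\in U.\]
This gives (S2) and, by Lemma \ref{lem-symbol}(2), the last assertion.
\end{proof}

\subsubsection{}
Let $\sM$ be a reciprocity functor. Every $a\in\sM(\eta_C)$ extends uniquely to each small enough open subset of $C$, and so has a symbol. This is the local symbol of \cite[\S1.5]{IR}. The submodules
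\[\Fil^r_P\sM(\eta_C):=\{a\in\sM(\eta_C)\mid(a,U_P^{(r)})_P=0\},\qquad r\geqslant1,\]
increase with $r$ and exhaust $\sM(\eta_C)$. If $a\in\sM(U)$, then $(a,-)_P=\langle a,-\rangle_P$ at \emph{every} $P\in U$, by (MC) and Lemma \ref{lem-symbol}. Hence for any effective divisor $\fm$ with support $C\setminus U$ the same lemma gives
\begin{equation}\label{eq-modfil}
\fm\text{ is a modulus for }a\iff a\in\Fil_P^{m_P}\sM(\eta_C)\text{ for all }P\notin U.
\end{equation}

\section{K-groups of reciprocity functors}\label{sec-K}
We fix $\sM_1,\ldots,\sM_n\in\RF$. We write $\uM(X)=\prod_i\sM_i(X)$, with elements $\ua=(a_1,\ldots,a_n)$.

\subsection{Multilinear maps}

\begin{definition}[{\cite[\S4.1, \S4.2]{IR}}]\label{defn-lin}
Let $\sN$ be a presheaf with transfers. An \emph{$n$-linear map} $\Phi\colon\uM\to\sN$ consists of $R$-multilinear maps $\uM(X)\to\sN(X)$ for connected $X\in\Reg$, such that
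\begin{enumerate}
\item[(L1)] $g^*\Phi(\ua)=\Phi(g^*\ua)$ for every morphism $g$;
\item[(L2)] $\Phi(a_1,\ldots,\pi_*b,\ldots,a_n)=\pi_*\Phi(\pi^*a_1,\ldots,b,\ldots,\pi^*a_n)$ for every finite flat $\pi$ and every position of $b$.
\end{enumerate}
We extend $\Phi$ to all $X$ component by component. It is an \emph{$n$-linear map of reciprocity functors} if $\sN\in\RF$ and
\begin{enumerate}
\item[(L3)] $\Phi\big(\prod_i\Fil^r_P\sM_i(\eta_C)\big)\subset\Fil^r_P\sN(\eta_C)$ for all $C\in(\sC/S)$, $P\in C$ and $r\geqslant1$.
\end{enumerate}
The maps satisfying (L1)--(L3) form an $R$-module $\Lin(\uM;\sN)$.
\end{definition}

Morphisms in $\RF$ respect the filtrations by Lemma \ref{lem-funct}(1). Thus $\Lin(\uM;\sN)$ is a functor of $\sN$ and of each $\sM_i$.

\subsection{The pointwise span of a multilinear map}\label{subsec-span}

\begin{definition}\label{defn-span}
Let $\Phi\colon\uM\to\sN$ be an $n$-linear map to a presheaf with transfers. For an $S$-point $x$, let $G(x)\subset\sN(x)$ be the submodule generated by the elements $\Tr_{y/x}\Phi(\ua)$, where $y\to x$ is a finite morphism of $S$-points and $\ua\in\uM(y)$. The \emph{pointwise span} of $\Phi$ is given on $X\in\Reg$ by
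\[\sT_\Phi(X):=\{t\in\sN(X)\mid t|_x\in G(x)\text{ for every morphism $x\to X$ from an $S$-point}\}.\]
\end{definition}

\begin{lemma}\label{lem-span}
The pointwise span is a subpresheaf with transfers of $\sN$. It contains the values of $\Phi$, and $\sT_\Phi(x)=G(x)$ for every $S$-point $x$. If $\sN$ is a Nisnevich sheaf, then so is $\sT_\Phi$.
\end{lemma}

\begin{proof}
An elementary correspondence from an $S$-point $x$ to $X$ is itself an $S$-point $y$, finite over $x$, and it acts by $t\mapsto\Tr_{y/x}(t|_y)$. Moreover $\Tr_{y/x}G(y)\subset G(x)$, as traces are transitive. Hence $t\in\sT_\Phi(X)$ if and only if $\gamma^*t\in G(x)$ for all $x$ and all $\gamma\in\Cor(x,X)$. Since correspondences compose, this condition is stable under correspondences.

The values of $\Phi$ lie in $\sT_\Phi$ by (L1). Hence so do their traces, which gives $G(x)\subset\sT_\Phi(x)$. The identity of $x$ gives the other inclusion. Finally, given a Nisnevich covering of $X$, each morphism $x\to X$ factors through one of its members. So a section of $\sN$ which lies locally in $\sT_\Phi$ lies in $\sT_\Phi$.
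\end{proof}

\begin{proposition}\label{prop-key}
Let $(\sN_\lambda)_{\lambda\in\Lambda}$ be reciprocity functors indexed by a set, and let $\Phi_\lambda\in\Lin(\uM;\sN_\lambda)$. Consider the $n$-linear map $\Phi=(\Phi_\lambda)_\lambda$ to the presheaf $\sN\colon X\mapsto\prod_\lambda\sN_\lambda(X)$. Then $\sT_\Phi$ is a reciprocity functor and $\Phi\in\Lin(\uM;\sT_\Phi)$.
\end{proposition}

\begin{proof}
The product $\sN$ is a generically injective Nisnevich sheaf with transfers, and by Lemma \ref{lem-span} so is $\sT_\Phi$. Three conditions remain. Fix $C\in(\sC/S)$, with generic point $\eta$.

\medskip\noindent
\emph{Surjectivity in (FP).} The module $\sT_\Phi(\eta)=G(\eta)$ is generated by the elements
\begin{equation}\label{eq-gen}
\Tr_{\eta_D/\eta}\Phi(\ua),\qquad\ua\in\uM(\eta_D),
\end{equation}
where $\pi\colon D\to C$ is the normalization of $C$ in a finite extension of $\kappa(C)$. By (FP) for the $\sM_i$, the tuple $\ua$ extends to $\pi^{-1}U$ for some open $U\subset C$. Then $\pi_*\Phi(\ua)\in\sT_\Phi(U)$ extends \eqref{eq-gen}, by (T3) and (L1).

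\medskip\noindent
\emph{Condition (MC).} We claim that for $t=(t_\lambda)_\lambda\in G(\eta)$ and $P\in C$ there is an integer $r\geqslant1$ such that
\begin{equation}\label{eq-uniform}
t_\lambda\in\Fil^r_P\sN_\lambda(\eta)\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
We may assume that $t$ is a generator \eqref{eq-gen}. Choose $r$ with $a_i\in\Fil^r_Q\sM_i(\eta_D)$ for all $i$ and the finitely many $Q|P$. This choice does not involve $\lambda$. For $f\in U_P^{(r)}$ we have $f\in U_Q^{(r)}$ for all $Q|P$, so Lemma \ref{lem-funct}(2) and (L3) for $\Phi_\lambda$ give
\[(t_\lambda,f)_P=\sum_{Q|P}\Tr_{x_D/x_C}(\Phi_\lambda(\ua),f)_Q=0.\]
This proves the claim.

Now let $t\in\sT_\Phi(U)$ with $U\subset C$ open. For $P\notin U$ let $m_P$ be an integer as in \eqref{eq-uniform} for $t|_\eta$, and put $\fm=\sum_{P\notin U}m_PP$. By \eqref{eq-modfil}, applied to the reciprocity functor $\sN_\lambda$, the divisor $\fm$ is a modulus for each $t_\lambda\in\sN_\lambda(U)$. Since $\langle t,f\rangle_P$ has the components $\langle t_\lambda,f\rangle_P$, it is a modulus for $t$.

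\medskip\noindent
\emph{Condition (L3).} By Lemma \ref{lem-funct}(1), applied to the projections $\sT_\Phi\to\sN_\lambda$, the symbol $(\Phi(\ua),f)_P$ has the components $(\Phi_\lambda(\ua),f)_P$. So (L3) for $\Phi$ follows from (L3) for the $\Phi_\lambda$.
\end{proof}

\begin{remark}
The product $\sN$ need not satisfy (MC). For $R=\Z$, consider the section $(z^j)_{j\geqslant1}$ of $\prod_j\mathbb{G}_a$ over $\mathbb{A}^1=\Spec F[z]$. The function $f=1-z^{-j}$ lies in $U_\infty^{(j)}$ and $\sum_{P\in\mathbb{A}^1}\langle z^j,f\rangle_P=j$, which is non-zero in $F$ for infinitely many $j$. So this section has no modulus.
\end{remark}

\subsection{Representability}

\begin{thm}\label{thm-main}
There are a reciprocity functor $\T=\T(\sM_1,\ldots,\sM_n)$ and a map $\tau\in\Lin(\uM;\T)$ such that
\[\Hom_\RF(\T,\sN)\to\Lin(\uM;\sN),\qquad u\mapsto u\circ\tau,\]
is an isomorphism of $R$-modules for all $\sN\in\RF$. The pair $(\T,\tau)$ is functorial in the $\sM_i$. For each $S$-point $x$, the module $\T(x)$ is generated by the elements $\Tr_{y/x}\tau(\ua)$, with $y\to x$ finite and $\ua\in\uM(y)$.
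\end{thm}

\begin{proof}
By a \emph{pair} we mean $(\sN,\Phi)$ with $\sN\in\RF$ and $\Phi\in\Lin(\uM;\sN)$. As $\Reg$ is essentially small, the data $(y\to x,\ua)$ in Definition \ref{defn-span} form a set up to isomorphism. Choose an infinite cardinal $c$ which bounds the size of this set and of $R$. Call a pair \emph{small} if every $\sN(X)$ has at most $c$ elements. The small pairs have a set $(\sN_\lambda,\Phi_\lambda)_{\lambda\in\Lambda}$ of representatives up to isomorphism. Put
\[\tau:=(\Phi_\lambda)_\lambda,\qquad\T:=\sT_\tau\subset\prod_{\lambda\in\Lambda}\sN_\lambda.\]
By Proposition \ref{prop-key}, $(\T,\tau)$ is a pair. By Lemma \ref{lem-span}, $\T(x)$ has the stated generators.

Let $(\sN,\Phi)$ be any pair. Proposition \ref{prop-key}, for a family with one member, shows that $(\sT_\Phi,\Phi)$ is a pair. It is small: for connected $X$ the module $\sT_\Phi(X)$ embeds into $G(\eta)$, with $\eta$ the generic point, and $G(\eta)$ has at most $c$ elements. So this pair is isomorphic to some $(\sN_\lambda,\Phi_\lambda)$, and the composite
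\[u\colon\T\xrightarrow{\ \mathrm{pr}_\lambda\ }\sN_\lambda\cong\sT_\Phi\subset\sN\]
satisfies $u\circ\tau=\Phi$.

Any $u$ with $u\circ\tau=\Phi$ sends $\Tr_{y/x}\tau(\ua)$ to $\Tr_{y/x}\Phi(\ua)$. It is therefore determined on $S$-points, and then everywhere, since $\sN$ is generically injective. Functoriality in the $\sM_i$ follows from Yoneda's lemma.
\end{proof}

\section{Relation with the original construction}\label{sec-comp}

\subsection{Nisnevich descent for the modulus condition}
A connected $V\in\Reg$ which is \'etale over $C\in(\sC/S)$ is an open subset of the normalization of $C$ in $\kappa(V)$. Moduli of sections over $V$ are taken on this curve.

\begin{proposition}[{cf.\ \cite[\S1.4]{IR}}]\label{prop-local}
Let $\sN$ be a presheaf with transfers, $U\subset C$ an open subset and $a\in\sN(U)$. Assume that each point of $U$ has a connected Nisnevich neighborhood $V\to U$ such that $a|_V$ has a modulus. Then $a$ has a modulus.
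\end{proposition}

\begin{proof}
A connected Nisnevich neighborhood of $\eta_C$ is an open subset of $U$, so $a$ has a symbol. By (S1) and Lemma \ref{lem-symbol}(2) it suffices to prove $(a,f)_{P_0}=\langle a,f\rangle_{P_0}$ for all $P_0\in U$ and $f\in\kappa(C)^\times$.

Let $(V,Q_0)$ be a connected Nisnevich neighborhood of $P_0$ such that $b=a|_V$ has a modulus. Let $\pi\colon D\to C$ be the normalization in the separable extension $L=\kappa(V)$ of $K=\kappa(C)$. Choose a finite set $Z$ of closed points of $C$ which contains $P_0$ and $\pi(D\setminus V)$, and such that the equality in (S2) holds for $a$ outside $Z$ and for $b$ outside $\pi^{-1}Z$. For $g\in L^\times$ we have $v_P(\Nm g)=\sum_{Q|P}[\kappa(Q):\kappa(P)]\,v_Q(g)$. By (T2) this gives
\[(a,\Nm g)_P=\sum_{Q|P}\Tr_{x_D/x_C}(b,g)_Q\qquad\text{for }P\notin Z.\]
Using (S3) on both curves we obtain
\begin{equation}\label{eq-norm}
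\sum_{P\in Z}(a,\Nm g)_P=\sum_{Q\in\pi^{-1}Z}\Tr_{x_D/x_C}(b,g)_Q.
\end{equation}
By weak approximation, take $g$ close to $f$ at $Q_0$ and close to $1$ at the other points of $\pi^{-1}Z$. In the completion $K_P$ we have $\Nm g=\prod_{Q|P}\Nm_{L_Q/K_P}g$. The local norms are continuous and $L_{Q_0}=K_{P_0}$. Thus $\Nm g$ is close to $f$ at $P_0$ and close to $1$ at the other points of $Z$. For a good enough approximation, (S1) reduces \eqref{eq-norm} to the first equality in
\[(a,f)_{P_0}=\Tr_{x_D/x_C}(b,f)_{Q_0}=\Tr_{x_D/x_C}\langle b,f\rangle_{Q_0}=\langle a,f\rangle_{P_0}.\]
The second holds because $b$ has a modulus and $Q_0\in V$. The third holds because $Q_0$ is unramified over $P_0$ with the same residue field.
\end{proof}

\subsection{Generators and relations}
As in \cite{IR}, let $\MFsp$ be the category of presheaves with transfers satisfying (Nis), (Inj) and (FP). For an $n$-linear map $\Phi\colon\uM\to\sN$ with $\sN\in\MFsp$, consider the following condition.
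\begin{enumerate}
\item[(W)] For $U$ open in $C\in(\sC/S)$ and $\ua\in\uM(U)$, every common modulus for $a_1,\ldots,a_n$ is a modulus for $\Phi(\ua)$.
\end{enumerate}

\begin{lemma}\label{lem-W}
If $\sN\in\RF$, then \textup{(W)} is equivalent to \textup{(L3)}.
\end{lemma}

\begin{proof}
By \eqref{eq-modfil}, (L3) implies (W). Conversely let $a_i\in\Fil^r_P\sM_i(\eta_C)$, and extend $\ua$ to an open subset $U$ with $P\notin U$. By \eqref{eq-modfil} the $a_i$ have a common modulus $\fm$ with $m_P=r$. Now (W) and \eqref{eq-modfil} give $\Phi(\ua)\in\Fil^r_P\sN(\eta_C)$.
\end{proof}

\begin{thm}\label{thm-comp}
Let $(\T,\tau)$ be as in Theorem \ref{thm-main}.
\begin{enumerate}
\item On $\MFsp$, the pair $(\T,\tau)$ represents the functor of $n$-linear maps satisfying \textup{(W)}.
\item Locally for the Nisnevich topology, every section of $\T$ is a sum of sections $\pi_*\tau(\ua)$ with $\pi$ finite and flat.
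\end{enumerate}
\end{thm}

\begin{proof}
The map $\tau$ satisfies (W) by Lemma \ref{lem-W}. Let $\sN\in\MFsp$ and let $\Phi\colon\uM\to\sN$ satisfy (W). Let $\sE\subset\sN$ be the subpresheaf with transfers generated by the values of $\Phi$. By (T1) and (L1) its sections are the sums of sections $\pi_*\Phi(\ua)$. Let $\sN'\subset\sN$ be the subsheaf of sections which lie in $\sE$ locally for the Nisnevich topology. We show that $\sN'\in\RF$.

By (T1), stability under correspondences reduces to stability under traces. Let $\pi\colon Y\to X$ be finite flat, $b\in\sN'(Y)$ and $x\in X$. Choose a Nisnevich covering $Y'\to Y$ with $b|_{Y'}\in\sE(Y')$. The scheme $Y\times_X\Spec\sO^h_{X,x}$ is a finite disjoint union of henselian local schemes, so its map to $Y$ lifts to $Y'$. By finite presentation the same holds for $Y\times_XV$, for some Nisnevich neighborhood $V$ of $x$. Hence $b|_{Y\times_XV}$ lies in $\sE$, and so does $(\pi_*b)|_V$ by (T3).

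The sheaf $\sN'$ is generically injective because $\sN$ is. Nisnevich coverings of a point split, so $\sN'(\eta_C)$ is generated by the elements \eqref{eq-gen}. These extend to open subsets of $C$ as before, which gives (FP). On an open subset of a curve, the values of $\Phi$ have a modulus by (W). Hence all sections of $\sE$ have one, by Lemma \ref{lem-funct}(2), and Proposition \ref{prop-local} gives (MC) for $\sN'$.

By Lemma \ref{lem-W} we now have $\Phi\in\Lin(\uM;\sN')$. Theorem \ref{thm-main} provides $u\colon\T\to\sN'\subset\sN$ with $u\circ\tau=\Phi$. The morphism $u\colon\T\to\sN$ is unique, since the uniqueness argument in that theorem uses only the generic injectivity of $\sN$. This proves (1). For $(\sN,\Phi)=(\T,\tau)$ it shows that the identity of $\T$ factors through $\sN'$, which is (2).
\end{proof}

\begin{corollary}\label{cor-comp}
The object $\Sigma(\LT(\sM_1,\ldots,\sM_n))$ defined in \cite[\S4.2]{IR}, with its canonical $n$-linear map, is uniquely isomorphic to $(\T,\tau)$. In particular it is a reciprocity functor, and its canonical map is the universal $n$-linear map of reciprocity functors.
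\end{corollary}

\begin{proof}
We recall what this object is. The tensor product $\sM_1\otimes\cdots\otimes\sM_n$ is universal for maps satisfying (L1) and (L2). Its quotient $\LT$ imposes that $\max_i\fm_i$ be a modulus for $a_1\otimes\cdots\otimes a_n$ whenever $\fm_i$ is a modulus for $a_i$ for each $i$. This is condition (W), because a modulus remains one when it is enlarged and the section is restricted accordingly. Finally, $\Sigma$ is left adjoint to the inclusion of $\MFsp$. So $\Sigma(\LT(\sM_1,\ldots,\sM_n))$ represents the functor in Theorem \ref{thm-comp}(1).
\end{proof}

\end{document}
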